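\documentclass{amsart}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fb}{\overline{\mathbb{F}}_p}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rd}{\operatorname{rd}}
\newcommand{\disc}{\operatorname{disc}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\title{On the Arithmetic of the Poles of the Rational Painlev\'e-II Solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The poles of the rational solutions of the Painlev\'e-II equation are the zeros of the Yablonskii--Vorob'ev polynomials. Kametaka conjectured in 1985 that these polynomials are irreducible over $\Q$, apart from a trivial factor. We prove this unconditionally for all but finitely many of them. We then show that each one of large degree, viewed as a polynomial in the cube of the variable, has the full symmetric group as its Galois group.
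\end{abstract}
\maketitle

\section{Introduction}
For special parameter values, the Painlev\'e equations other than the first have rational or algebraic solutions. These come in infinite families generated by B\"acklund transformations, and each family is governed by a sequence of polynomials whose zeros are the poles of the solutions. The isomonodromy method has explained where the zeros lie in the complex plane. For the Yablonskii--Vorob'ev polynomials of PII they fill a curvilinear triangle \cite{BertolaB,BM14}. For the Ohyama polynomials of PIII (D7), Buckingham and Miller \cite{BM22,BM24} found a region shaped like a bow-tie.

The zeros are also algebraic numbers, and much less is known about them from this point of view. The first question is whether the nonzero zeros of one polynomial are all conjugate. For the Yablonskii--Vorob'ev polynomials $Q_n$, the affirmative answer is a conjecture of Kametaka \cite{Kametaka}. The closest earlier results are the following.
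\begin{itemize}
\item Kametaka verified the conjecture by computer for $n\le 23$.
\item The zeros are simple \cite{FOU,Taneda}, and Roberts \cite{Roberts} evaluated the discriminant.
\item Kaneko and Ochiai \cite{KO} found the lowest coefficient and the reductions modulo primes.
\item Roffelsen \cite{Roffelsen} proved that the nonzero zeros are irrational, and raised the irreducibility question again.
\end{itemize}
We know of no published proof of irreducibility for an infinite set of $n$.

Here we show that the linear problem behind the isomonodromy method also controls the arithmetic of the poles. We prove that \emph{Kametaka's conjecture holds for all sufficiently large $n$} (Theorem~\ref{thm:irreducible}), and that \emph{for all sufficiently large $n$ the Galois group acts on the cubes of the nonzero zeros as the full symmetric group} (Theorem~\ref{thm:galois}). No unproved hypothesis is used.

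Two things are left open. Our threshold for $n$ is effective but large, and we have not computed it, so finitely many cases of the conjecture remain. Also, we do not treat the Ohyama polynomials. Their linear problem is solved by Airy functions \cite[Section 2]{BM22}, and it lacks the terminating series on which our proof rests.

\subsection{PII equation and its rational solutions}
For an integer $n\ge1$, the equation $u''=2u^3+zu+n$ has the unique rational solution $u=Q_{n-1}'/Q_{n-1}-Q_n'/Q_n$, where $Q_0=1$, $Q_1=z$, and $Q_{n+1}Q_{n-1}=zQ_n^2-4(Q_nQ_n''-Q_n'^2)$. We use the normalization of \cite{KO}. With $N_n:=\frac12n(n+1)$ and $\kappa:=-4^{1/3}$, put $T_n(x):=\kappa^{-N_n}Q_n(\kappa x)$. Then
\begin{equation}
T_{n+1}T_{n-1}=xT_n^2+T_nT_n''-T_n'^2,\qquad T_0=1,\quad T_1=x,
\label{eq:Toda}
\end{equation}
so that $T_2=x^3-1$ and $T_3=x^6-5x^3-5$. Let $\epsilon_n=1$ if $n\equiv1\pmod3$ and $\epsilon_n=0$ otherwise. It is known \cite{FOU,Taneda} that $T_n$ has simple zeros, that
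\[
T_n(x)=x^{\epsilon_n}t_n(x^3)\quad\text{with $t_n\in\Z[w]$ monic of degree $d_n:=\tfrac13(N_n-\epsilon_n)$},
\]
and that
\begin{equation}
T_{n+1}'T_{n-1}-T_{n+1}T_{n-1}'=(2n+1)T_n^2.
\label{eq:BC}
\end{equation}

We quote four further facts. With $\mu_n:=\prod_{i=1}^n(2i-1)!!$, the formula of Kajiwara and Ohta \cite{KajiwaraO} (see \cite[Section 2]{KO}) is
\begin{equation}
T_n(x)=\mu_n\det\big(h_{2i-j}(x)\big)_{i,j=1}^n,\qquad \sum_{k}h_k(x)\lambda^k:=\ee^{x\lambda+\lambda^3/3}.
\label{eq:det}
\end{equation}
By \cite[Theorem 1]{KO}, up to a sign and a power of $3$,
\begin{equation}
t_n(0)=\frac{\mu_n}{\mu_{m_1}\mu_{m_2}\mu_{m_3}},\qquad m_i:=\Big\lfloor\frac{n+i-2}{3}\Big\rfloor.
\label{eq:lowest}
\end{equation}
For an odd prime $p$, let $r_p(n)$ be the unique integer $r\in[0,\frac12(p-1)]$ with $n\equiv r$ or $n\equiv-1-r\pmod p$. By \cite[Theorem 3 and its corollary]{KO},
\begin{equation}
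T_n(x)\equiv x^{N_n-N_r}T_r(x)\pmod p,\qquad r=r_p(n),\quad p\ge5.
\label{eq:KO}
\end{equation}
Finally, Roberts' formula \cite{Roberts}, which we need only to distinguish the symmetric from the alternating group, reads
\begin{equation}
|\disc T_n|=\prod_{j=1}^n(2j-1)^{(2j-1)(n+1-j)^2}.
\label{eq:Roberts}
\end{equation}

\subsection{Outline of the paper}
In Section~\ref{sec:linear} we attach to each zero $\xi$ of $T_n$ a Schr\"odinger equation with an accessory parameter $\eta$. Studying poles through such equations is a standard part of the isomonodromy method \cite{ItsN,MasoeroR}. The product of two solutions has an expansion at infinity whose coefficients $c_k(\xi,\eta)$ have size about $n^{2k/3}$.

In Section~\ref{sec:primes} we show that $\xi c_k(\xi,\eta)$ vanishes modulo every prime ideal above every large prime factor of $(n-k)\cdots(n+k+1)$. For $k\approx n^{3/10}$ these primes have product at least about $n^{7k/5}$. In Section~\ref{sec:irreducible} we sum $\xi c_k\phi$ over the zeros of a hypothetical factor, where $\phi$ is a test polynomial of about the same size as $c_k$. Since $\frac43<\frac75$, the sums vanish. A duality argument of Cayley--Bacharach type \cite{EGH} shows that so many sums can vanish only for a trivial factorization. Playing divisibility against size is a classical device; see \cite{Seki} for a recent use in another irreducibility problem.

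In Section~\ref{sec:galois} we determine the Galois group from Newton polygons and inertia, in the tradition of Schur and Coleman \cite{Coleman}. Only that section uses deep results: Huxley's theorem on primes in short intervals, and a consequence of the classification of finite simple groups.

\subsection{Notation}
We write $L:=n(n+1)$. The letter $\pp$ denotes a maximal ideal of the ring of all algebraic integers, lying above the rational prime $p$. The residue map to $\Fb$ is indicated by a bar, and $v$ is the associated valuation with $v(p)=1$. ``Unit'' means $v=0$. The root discriminant of a number field $K$ is $\rd(K):=|\disc K|^{1/[K:\Q]}$. In polynomials in $x,y$ we assign the weights $\wt x=1$ and $\wt y=2$. All implied constants are absolute and effective, and $o(1)$ refers to $n\to\infty$.

\section{The linear problem at a pole}
\label{sec:linear}
\subsection{A Schr\"odinger equation with elementary solutions}
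\begin{lemma}
Let $T_n(\xi)=0$ and $\theta(\lambda):=\xi\lambda+\frac13\lambda^3$. There are a monic polynomial $P$ of degree $n-1$ with $P(0)\neq0$ and an algebraic integer $\eta=\eta(\xi)$ such that the functions $f_\pm(\lambda):=\lambda^{-n}\ee^{\pm\theta(\lambda)}P(\pm\lambda)$ solve
\begin{equation}
f''=Vf,\qquad V=\lambda^4+2\xi\lambda^2+\eta+L\lambda^{-2}.
\label{eq:Schrodinger}
\end{equation}
Moreover $\eta(\sigma\xi)=\sigma\eta(\xi)$ for all $\sigma\in\operatorname{Gal}(\overline\Q/\Q)$.
\label{lem:linear}
\end{lemma}
\begin{proof}
By \eqref{eq:det} there is a polynomial $P\ne0$ of degree less than $n$ such that $\psi:=\ee^\theta P$ has vanishing Taylor coefficients of orders $1,3,\dots,2n-1$. The Wronskian of $\psi(\lambda)$ and $\psi(-\lambda)$ is a polynomial of degree exactly $2\deg P+2\le 2n$. Up to a constant factor it is also the Wronskian of the even and odd parts of $\psi$. It is therefore $\mathcal O(\lambda^{2n})$ at the origin, and $\mathcal O(\lambda^{2n+2})$ if $P(0)=0$. Hence $\deg P=n-1$, $P(0)\neq0$, and the Wronskian is a nonzero multiple of $\lambda^{2n}$. Since every nonzero solution $P$ has degree $n-1$, the monic one is unique, and it depends Galois-equivariantly on $\xi$.

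Now $f_+$ and $f_-$ have a nonzero constant Wronskian, so they solve $f''=Vf$ for an even Laurent polynomial $V$. From $V=f_+''/f_+$ we get $V=L\lambda^{-2}+\mathcal O(1)$ at $0$ and $V=\theta'^2+\mathcal O(1)$ at $\infty$. This gives \eqref{eq:Schrodinger}. Write $P=\sum_{k=0}^{n-1}a_k\lambda^{n-1-k}$, with $a_k=0$ for other $k$. Substitution in \eqref{eq:Schrodinger} yields
\begin{equation}
(\eta-\xi^2)a_{k-1}=-2ka_k-2(k-1)\xi a_{k-2}-[L-(k-1)(k-2)]a_{k-3},\qquad 1\le k\le n.
\label{eq:a}
\end{equation}
So $\eta-\xi^2$ is an eigenvalue of a matrix over $\Z[\xi]$, and $\eta$ is integral. The case $k=1$ reads $\eta=\xi^2-2a_1$, which gives the equivariance.
\end{proof}

\subsection{The product of two solutions}
In this subsection $x,y,L$ are indeterminates and $V=\lambda^4+2x\lambda^2+y+L\lambda^{-2}$. We seek a formal series $R=\sum_{k\ge0}c_k\lambda^{-2k-2}$ with $c_0=1$ and
\begin{equation}
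2RR''-R'^2-4VR^2+4=0.
\label{eq:quadratic}
\end{equation}
With $t=\lambda^{-2}$ this equation becomes
\begin{equation}
(1+2xt+yt^2+Lt^3)\Big(\sum_{k\ge0}c_kt^k\Big)^2=1+\sum_{i,j\ge0}(j+1)(2j-i+2)c_ic_jt^{i+j+3}.
\label{eq:quadratic-t}
\end{equation}
It determines the $c_k$ uniquely. We have $c_1=-x$, and by induction $2^{2k-1}c_k\in\Z[x,y,L]$ for $k\ge1$. Differentiating \eqref{eq:quadratic} gives $R'''=4VR'+2V'R$, that is,
\begin{equation}
2kc_k+2(2k-1)xc_{k-1}+2(k-1)yc_{k-2}+(2k-3)[L-(k-1)(k-2)]c_{k-3}=0,
\label{eq:c}
\end{equation}
where $c_k=0$ for $k<0$.

For any product $R$ of two solutions of $f''=Vf$, the expression $2RR''-R'^2-4VR^2$ is constant. In the setting of Lemma~\ref{lem:linear} take $R=(-1)^{n-1}f_+f_-=\lambda^{-2}+\cdots$. Letting $\lambda\to\infty$ shows that the constant is $-4$. This $R$ is a polynomial of degree $n$ in $\lambda^{-2}$, so
\begin{equation}
c_{n-1}(\xi,\eta,L)\neq0\qquad\text{and}\qquad c_k(\xi,\eta,L)=0\quad\text{for all }k\ge n.
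\label{eq:terminate}
\end{equation}

\begin{lemma}
Let $x,y,L$ lie in an algebraically closed field of characteristic other than $2$. Suppose that $c_{m-1}\ne0$ and $c_k=0$ for all $k\ge m$. Then $m(m+1)=L$ in this field, the rational function $1/R$ has a zero of order $2m$ at $\lambda=0$, and
\begin{equation}
\frac2R=2\lambda^2+2x+\sum_\alpha\frac{\delta_\alpha}{\lambda-\alpha},\qquad\delta_\alpha=\pm1,
\label{eq:partial}
\end{equation}
where $\alpha$ runs over the $2m-2$ zeros of $R$.
\label{lem:partial}
\end{lemma}
\begin{proof}
The coefficient of $t^{2m+1}$ in \eqref{eq:quadratic-t} gives $L=m(m+1)$. At a zero of $R$, \eqref{eq:quadratic} gives $R'=\pm2$. At infinity, $1/R=\lambda^2+x+\mathcal O(\lambda^{-2})$.
\end{proof}

\subsection{Estimates in the complex plane}
\begin{lemma}
There is a constant $C$ such that, with $M:=C(n\log n)^{2/3}$ and $n\ge2$, every zero $\xi$ of $T_n$ satisfies
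\[
|\xi|\le M,\qquad|\eta|\le M^2,\qquad|c_k(\xi,\eta,L)|\le(3M)^k\quad(0\le k\le n).
\]
\label{lem:size}
\end{lemma}
\begin{proof}
Let $\xi\neq0$, and apply Lemma~\ref{lem:partial} with $m=n$. The function $1/R$ has a zero of order $2n$ at the origin and only $2n-2$ finite poles. So it has positive winding number on every circle $|\lambda|=\rho$ that avoids the poles.

From the interval $[\frac14|\xi|^{1/2},\frac12|\xi|^{1/2}]$ delete the points within $|\xi|^{1/2}/(32n)$ of some $|\alpha|$. At least half of the interval remains. Averaging over it, we find $\rho$ with
\[
\sum_\alpha\big|\rho-|\alpha|\big|^{-1}=\mathcal O(|\xi|^{-1/2}n\log n).
\]
If this sum were less than $|\xi|$, then \eqref{eq:partial} would give $|1/R-\xi|<|\xi|$ on the circle, and the winding number would be zero. Hence $|\xi|\le\frac12M$ for suitable $C$.

Next choose $k$ in \eqref{eq:a} to maximize $|a_{k-1}|M^{-(k-1)/2}$. This gives $|\eta-\xi^2|\le3nM^{1/2}+L/M$. So $|\eta|\le M^2$ and $L\le M^3$ if $C$ is large. For $k\le n$, \eqref{eq:c} now gives $|c_k|\le2M|c_{k-1}|+M^2|c_{k-2}|+M^3|c_{k-3}|$, and the last bound follows by induction.
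\end{proof}

\section{Reduction modulo primes}
\label{sec:primes}
\subsection{Primes greater than three}
\begin{lemma}
Let $p\ge5$ and $r=r_p(n)$.
\begin{itemize}
\item[(i)] Exactly $3d_r$ zeros of $T_n$ are units, and their residues are distinct.
\item[(ii)] If $\xi$ is one of these zeros, then $c_k(\bar\xi,\bar\eta,\bar L)=0$ for all $k\ge r$.
\end{itemize}
\label{lem:modp}
\end{lemma}
\begin{proof}
Suppose that $T_j$ is separable modulo $p$ and $p\nmid 2j+1$. A multiple zero of $T_{j+1}$ modulo $p$ would be a zero of $T_j$ by \eqref{eq:BC}, and then a zero of $T_j'$ by \eqref{eq:Toda}. So $T_{j+1}$ is separable too. By induction $T_r$ is separable modulo $p$, and (i) follows from \eqref{eq:KO}.

By \eqref{eq:terminate}, Lemma~\ref{lem:partial} applies to $(\bar\xi,\bar\eta,\bar L)$ with some $m\le n$. Expand \eqref{eq:partial} at $\lambda=0$. The constant term gives $2\bar\xi=\sum\delta_\alpha\alpha^{-1}$. If $2m>p-1$, the coefficient of $\lambda^{p-1}$ gives $\sum\delta_\alpha\alpha^{-p}=0$. Then $(2\bar\xi)^p=0$, which is false. So $m\le\frac12(p-1)$. Together with $m(m+1)\equiv n(n+1)\pmod p$, this forces $m=r$.
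\end{proof}

\subsection{The prime three}
The following sharpens a congruence noted in \cite{KO}.
\begin{lemma}
For $p=3$, every zero $w$ of $t_n$ satisfies $v(w-1)\ge\frac12$.
\label{lem:three}
\end{lemma}
\begin{proof}
This is vacuous for $n=1$. Assume it for $n$, and suppose that $\xi\ne0$ is a zero of $T_{n+1}$ with $\delta:=v(\xi^3-1)<\frac12$. Then $v(\xi^3-w)=\delta$ for every zero $w$ of $t_n$, so $T_n(\xi)\neq0$. By \eqref{eq:Toda},
\[
0=\xi^3+\xi^2(\log T_n)''(\xi)=\xi^3-\epsilon_n+\xi^3\gamma,\qquad\gamma:=\sum_{t_n(w)=0}\Big(\frac6{\xi^3-w}-\frac{9\xi^3}{(\xi^3-w)^2}\Big).
\]
Here $v(\gamma)\ge1-\delta>\delta\ge0$. If $\epsilon_n=0$ the equation says $\gamma=-1$, and if $\epsilon_n=1$ it says $v(\xi^3\gamma)=\delta$. Both are impossible.
\end{proof}

\subsection{A rigidity lemma}
In this subsection we fix integers $H\ge1$ and $r\ge2H$ and a prime $p>2r+1$. We set $L=r(r+1)$ and regard the $c_k$ as elements of $S:=\Fb[x,y]$.
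\begin{lemma}
Let $Z_1,Z_2\subset\Fb^{\,2}$ be disjoint finite sets of common zeros of $c_r$ and $c_{r+1}$. Let $\mathcal T_i(\phi):=\sum_{z\in Z_i}a_z\phi(z)$ with coefficients $a_z\neq0$. Suppose that
\begin{equation}
\mathcal T_i(c_k\phi)=0\qquad\text{for $i=1,2$, $H\le k<r$, and all $\phi\in S$ with $\wt\phi\le k$}.
\label{eq:orthogonal}
\end{equation}
Then $Z_1$ or $Z_2$ is empty.
\label{lem:rigid}
\end{lemma}
\begin{proof}
\emph{Leading forms.} By \eqref{eq:c}, $\wt c_k\le k$ for $k\le r+1$, and the part $\hat c_k$ of weight $k$ satisfies
\begin{equation}
k\hat c_k+(2k-1)x\hat c_{k-1}+(k-1)y\hat c_{k-2}=0.
\label{eq:chat}
\end{equation}
Thus $\hat c_k(x,0)$ is a nonzero multiple of $x^k$. A common zero of $\hat c_{k-1}$ and $\hat c_k$ with $y\ne0$ would, by descent in \eqref{eq:chat}, be a zero of $\hat c_0=1$. So consecutive forms are coprime, and for $k\le r-1$
\[
B_k:=S/(\hat c_{k+1},\hat c_{k+2})
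\]
is a graded complete intersection of dimension zero. Its top weight is $(k+1)+(k+2)-3=2k$. We use the standard duality for such rings \cite{EGH}: the part of weight $2k$ is one-dimensional, and multiplication pairs the parts of weights $e$ and $2k-e$ perfectly. Note also that a nonzero form of weight at most $k$ is nonzero in $B_k$.

\emph{A distinguished functional.} Let $A:=S/(c_r,c_{r+1})$, filtered by weight. Since $\hat c_r,\hat c_{r+1}$ is a regular sequence, the associated graded ring is $B_{r-1}$. Let $\Lambda_0$ be a nonzero linear functional on $A$ that vanishes on the elements of weight less than $2r-2$. By duality in $B_{r-1}$, the bilinear form $\Lambda_0(\phi\psi)$ on $A$ is nondegenerate.

For $0\le k\le r-2$, equation \eqref{eq:c} with index $k+3$ reads
\begin{equation}
\gamma_kc_k=-2(k+3)c_{k+3}-2(2k+5)xc_{k+2}-2(k+2)yc_{k+1},
\label{eq:backward}
\end{equation}
where $\gamma_k:=(2k+3)(r-k-1)(r+k+2)\neq0$. Hence the ideal $(c_{r-1},c_r,c_{r+1})$ contains $c_0=1$, and $c_{r-1}$ is invertible in $A$. Define $\Lambda(\phi):=\Lambda_0(\phi/c_{r-1})$. We claim that for $1\le k\le r-1$:
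\begin{itemize}
\item[(a)] $\Lambda(c_k\phi)=0$ whenever $\wt\phi<2k$;
\item[(b)] the functional $\omega_k(\phi):=\Lambda(c_k\phi)$ on forms of weight $2k$ is nonzero and factors through $B_k$.
\end{itemize}
For $k=r-1$ this is the definition of $\Lambda$, and for $k=r,r+1$ property (a) is trivial. Let $k\le r-2$, and assume the claim for larger indices. For $\wt\phi\le2k$, \eqref{eq:backward} gives
\[
\gamma_k\Lambda(c_k\phi)=-2(k+2)\Lambda(c_{k+1}y\phi).
\]
This proves (a), and shows that $\omega_k(\phi)$ is a fixed nonzero multiple of $\omega_{k+1}(y\phi)$. Since $y\neq0$ in $B_{k+1}$, duality gives $\omega_k\neq0$. By \eqref{eq:chat}, multiplication by $y$ maps $(\hat c_{k+1},\hat c_{k+2})$ into $(\hat c_{k+2},\hat c_{k+3})$. This proves (b).

\emph{Descent.} Suppose that both $Z_i$ are nonempty. Then each $\mathcal T_i$ is a nonzero functional on $A$, so $\mathcal T_i(\phi)=\Lambda(\psi_i\phi)$ for some nonzero $\psi_i\in A$. Represent $\psi_i$ by a polynomial of least weight $e$. Then $e\le2r-2$, and its leading form $\hat\psi_i$ is nonzero in $B_{r-1}$.

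Assume that $e\ge H$, and put $k:=\min(e,r-1)$. Then $\hat\psi_i\ne0$ in $B_k$. By (b) and duality there is a form $\phi$ of weight $2k-e\le k$ with $\omega_k(\hat\psi_i\phi)\neq0$. By (a) this number equals $\mathcal T_i(c_k\phi)$, contrary to \eqref{eq:orthogonal}. Hence $\wt\psi_i<H$ for $i=1,2$.

The ideal of $Z_i$ annihilates $\psi_i$ in $A$, by nondegeneracy. These two ideals are comaximal, so $\psi_1\psi_2=0$ in $A$. But $\psi_1\psi_2$ is a nonzero polynomial of weight less than $2H\le r$, and such a polynomial is nonzero in $A$. This is a contradiction.
\end{proof}

\subsection{Large prime factors of consecutive integers}
From now on $H:=\lfloor n^{3/10}\rfloor$. For a set $I$ of integers, let $\Pi(I)$ be the product of the distinct primes $p>7H$ that divide some member of $I$. We must show that square factors do not make $\Pi(I)$ too small. The argument is a simple instance of the difference method used for gaps between squarefree numbers \cite{FT}.
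\begin{lemma}
If $I\subset[n-4H,n+4H]$ consists of $\ell$ consecutive integers and $H\le\ell\le7H$, then $\Pi(I)\ge n^{(7/10-o(1))\ell}$.
\label{lem:radical}
\end{lemma}
\begin{proof}
The binomial coefficient $\prod_{m\in I}m/\ell!$ is at least $(n/(2\ell))^\ell=n^{(7/10-o(1))\ell}$. Every prime power dividing it is at most $2n$. By Chebyshev's bound, the primes up to $7H$ contribute a factor $\ee^{\mathcal O(H)}$. The larger primes contribute at most $\Pi(I)(2n)^E$, where $E$ is the number of solutions of $eu^2\in I$ in integers $e\geq1$ and $u>H$. It suffices to show that $E=\mathcal O(n^{7/25})$. For large $n$, each of $e$ and $u$ determines the other. So there are $\mathcal O(n^{7/25})$ solutions with $u>n^{9/25}$.

Now consider solutions with $U<u\le2U$, where $H\le U\le n^{9/25}$. They satisfy $e=n/u^2+\mathcal O(H/U^2)$. Take three of them with $u_1<u_2<u_3$, and put $s:=u_3-u_1$. The mean value theorem for divided differences gives
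\[
(u_3-u_2)e_1-se_2+(u_2-u_1)e_3=(u_2-u_1)(u_3-u_2)s\,\frac{3n}{\tilde u^4}+\mathcal O\Big(\frac{sH}{U^2}\Big),\qquad U<\tilde u<2U.
\]
If $s\le s_0:=\frac12(U^4/n)^{1/3}$, the right-hand side has modulus less than $1$, so the integer on the left vanishes. Comparing the two terms on the right, we get $(u_2-u_1)(u_3-u_2)=\mathcal O(HU^2/n)$, and so $s=\mathcal O(n^{1/50})$. Hence an interval of length $s_0$ contains $\mathcal O(n^{1/50})$ values of $u$. The range $(U,2U]$ is covered by $\mathcal O((n/U)^{1/3})=\mathcal O(n^{7/30})$ such intervals. Since $\frac7{30}+\frac1{50}<\frac7{25}$, summing over dyadic $U$ completes the proof.
\end{proof}

\section{Irreducibility for large $n$}
\label{sec:irreducible}
Let $n$ be large, and let $K$ be a number field with $\rd(K)\le\exp(n^{3/10})$. Suppose that $t_n(x^3)=F_1(x)F_2(x)$ with monic nonconstant $F_1,F_2\in K[x]$. Let $\Omega_i$ be the set of zeros of $F_i$. We will reach a contradiction.

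We use the following principle twice. Let $X$ be an integer of $K$ that lies in every $\pp$ above every prime factor of a squarefree integer $\Pi$. The different $\mathfrak d$ of $K$ is divisible by $\mathfrak q^{e-1}$ for each prime ideal $\mathfrak q$ of ramification index $e$. Hence $\Pi$ divides the ideal $X\mathfrak d$. Taking norms, we see that
\begin{equation}
X=0\quad\text{if every conjugate of $X$ has modulus less than }\Pi/\rd(K).
\label{eq:principle}
\end{equation}
Note that $\rd(K)=n^{o(H)}$.

\subsection{Vanishing of moments}
Let $H\le k\le3H$, and let $\phi$ be a monomial in $x,y$ of weight at most $k$. By Lemma~\ref{lem:linear},
\[
X:=4^k\sum_{\xi\in\Omega_i}\xi\,c_k(\xi,\eta,L)\,\phi(\xi,\eta)
\]
is an integer of $K$. Its conjugates are the corresponding sums over other sets of zeros of $T_n$. By Lemma~\ref{lem:size} their moduli are at most
\[
N_nM^{k+1}(12M)^k=n^{(4/3+o(1))k}.
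\]

Let $I:=\{n-k,\dots,n+k+1\}$, and let $p$ divide $\Pi(I)$. Then $r_p(n)\le k$. Each term of $X$ lies in every $\pp$ above $p$: either $\bar\xi=0$, or Lemma~\ref{lem:modp}(ii) applies. By Lemma~\ref{lem:radical}, $\Pi(I)\ge n^{(7/5-o(1))k}$. Since $\frac43<\frac75$, \eqref{eq:principle} gives
\begin{equation}
\sum_{\xi\in\Omega_i}\xi\,c_k(\xi,\eta,L)\,\phi(\xi,\eta)=0,\qquad i=1,2,\quad H\le k\le3H,\quad\wt\phi\le k.
\label{eq:moments}
\end{equation}

\subsection{Vanishing of the power sums of one factor}
Now let $I:=\{n-3H,\dots,n-2H\}$, let $p$ divide $\Pi(I)$, and fix $\pp$ above $p$. Then $r:=r_p(n)$ satisfies $2H\le r\le3H$, and $p>2r+1$. Put
\[
Z_i:=\{(\bar\xi,\bar\eta):\xi\in\Omega_i\text{ is a unit}\},\qquad\mathcal T_i(\phi):=\sum_{\xi\in\Omega_i}\bar\xi\,\phi(\bar\xi,\bar\eta).
\]
By Lemma~\ref{lem:modp}, distinct units give distinct points, so $Z_1$ and $Z_2$ are disjoint. By the same lemma they consist of common zeros of $c_r$ and $c_{r+1}$, where $\bar L=r(r+1)$. The reduction of \eqref{eq:moments} gives \eqref{eq:orthogonal}. So Lemma~\ref{lem:rigid} shows that one of $\Omega_1,\Omega_2$ is contained in $\pp$.

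Which one it is may depend on $\pp$. But if $s_j(\Omega):=\sum_{\xi\in\Omega}\xi^j$, then the products $s_i(\Omega_1)s_j(\Omega_2)$ with $i,j\ge1$ lie in all of these ideals $\pp$. For $i,j\le\frac14H$, the conjugates of such a product have modulus at most $N_n^2M^{H/2}=n^{(1/3+o(1))H}$, while $\Pi(I)\ge n^{(7/10-o(1))H}$. By \eqref{eq:principle}, all of these products vanish. After renumbering the factors, it follows that
\begin{equation}
s_j(\Omega_2)=0,\qquad1\le j\le\tfrac14H.
\label{eq:powersums}
\end{equation}

\subsection{Conclusion of the argument}
Let $J:=\lfloor H/12\rfloor$. By \eqref{eq:powersums},
\[
\deg F_2=\sum_{\xi\in\Omega_2}(1-\xi^3)^J.
\]
By Lemma~\ref{lem:three}, the right-hand side has $3$-adic valuation at least $J/2$. So $\deg F_2\ge3^{J/2}>N_n$, which is absurd. Applying this with $K=\Q(2^{1/3})$, which contains $\kappa$, also covers $Q_n$. We have proved the following.
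\begin{theorem}
There is an effectively computable $n_0$ such that, for all $n\ge n_0$, the polynomial $x^{-\epsilon_n}T_n(x)$ is irreducible over every number field of root discriminant at most $\exp(n^{3/10})$. In particular, $z^{-\epsilon_n}Q_n(z)$ is irreducible over $\Q$ for all $n\ge n_0$.
\label{thm:irreducible}
\end{theorem}
Thus for $n>n_0$ the nonzero poles of the rational solution of PII form exactly two Galois orbits, one for each of the residues $\pm1$.

\section{Application: the Galois group}
\label{sec:galois}
Let $n$ be large, and let $G$ be the Galois group of $t_n$ over $\Q$, acting on its $d:=d_n\sim n^2/6$ zeros. By Theorem~\ref{thm:irreducible}, $G$ is transitive.

\subsection{Two families of inertia groups}
For $p\ge5$, Lemma~\ref{lem:modp}(i) shows that exactly $d_r$ zeros of $t_n$ are units, where $r=r_p(n)$, and that the inertia group at $\pp$ fixes them. For two families of primes we can also control the other zeros.
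\begin{lemma}
Let $w$ be a zero of $t_n$ that is not a unit.
\begin{itemize}
\item[(i)] If $n<p<2n$, then $r_p(n)=p-n-1$ and $0<v(w)\le3/(p-1)$.
\item[(ii)] If $3p=n+1+r$ with $0\le r\le n^{3/5}$, then $r_p(n)=r$ and $v(w)=2/p$.
\end{itemize}
\label{lem:Newton}
\end{lemma}
\begin{proof}
The values of $r=r_p(n)$ are clear, and in both cases $p^2>2n$. For $i\le n$, the number $v((2i-1)!!)=\lfloor\frac{2i-1}p\rfloor-\lfloor\frac{i-1}p\rfloor$ is the integer nearest to $i/p$. The least absolute residues of $1,\dots,n$ modulo $p$ add up to $N_r$. Therefore
\[
W:=v(\mu_n)=\sum_{i=1}^n\Big(\Big\lfloor\frac{2i-1}p\Big\rfloor-\Big\lfloor\frac{i-1}p\Big\rfloor\Big)=\frac{N_n-N_r}p.
\]

Let $v_m$ be the valuation of the coefficient of $x^m$ in $T_n$, and write $\epsilon:=\epsilon_n$. By \eqref{eq:det}, this coefficient is a sum of terms $\pm\mu_n/\prod_i(3^{l_i}l_i!\,u_i!)$. Here $\sum u_i=m$ and $u_i+3l_i+(\pi(i)-1)=2i-1$ for some permutation $\pi$. Such a term has valuation $W-a-b$, where $a:=\sum\lfloor u_i/p\rfloor$ and $b:=\sum\lfloor l_i/p\rfloor$. Superadditivity of the integer part gives
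\begin{equation}
a\le\lfloor m/p\rfloor\qquad\text{and}\qquad a+3b\le W.
\label{eq:ab}
\end{equation}

In case (i) we have $b=0$, so $v_m\ge W-\lfloor m/p\rfloor$. Also $v_\epsilon=W$ by \eqref{eq:lowest}. By the Newton polygon, the largest valuation of a nonzero zero of $T_n$ is $\max_{m>\epsilon}(v_\epsilon-v_m)/(m-\epsilon)$, which is at most $1/(p-1)$.

In case (ii) we have $W=\frac32(n-r)$, a multiple of $3$, and $\epsilon_r=\epsilon$. In \eqref{eq:lowest}, $v(\mu_{m_i})=m_i-\frac12(p-1)$ and $m_1+m_2+m_3=n-1$. This gives $v_\epsilon=\frac23W$. By \eqref{eq:KO} and Lemma~\ref{lem:modp}(i), the first index with $v_m=0$ is $m=pW+\epsilon$. We claim that
\[
v_m\ge\frac23\Big(W-\frac{m-\epsilon}p\Big)\qquad\text{for all $m\equiv\epsilon\pmod3$}.
\]
From \eqref{eq:ab} we get $v_m\ge\frac23(W-\lfloor m/p\rfloor)$, which suffices unless $\epsilon=1$ and $p\mid m$. In that case $3\nmid m/p$, so this lower bound is not an integer and may be increased by $\frac13$. The claim follows. The part of the Newton polygon with negative slope is therefore a single segment of slope $-2/(3p)$.
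\end{proof}

The length of the inertia orbit of $w$ is a multiple of the denominator of $v(w)$. So in case (i), each zero that is not a unit has an orbit of length at least $n/3$. In case (ii) the orbit length is divisible by $p$. The wild inertia group is a normal Sylow $p$-subgroup of the inertia group, so it moves every such zero. Hence in case (ii),
\begin{equation}
\text{$G$ contains a nontrivial $p$-group $G_p$ with exactly $d_r\le\tfrac16r(r+1)$ fixed points.}
\label{eq:wild}
\end{equation}
Let $\mathcal P$ be the set of primes in case (ii). Huxley's theorem \cite{Huxley} states that $\pi(X+X^\vartheta)-\pi(X)\sim X^\vartheta/\log X$ for fixed $\frac7{12}<\vartheta<1$. It gives $|\mathcal P|\ge cn^{3/5}/\log n$ for some constant $c>0$.

\subsection{Primitivity}
Suppose that $G$ preserves a partition of the zeros into $D$ blocks of size $b$, with $D,b>1$ and $Db=d$. We rule out three cases.

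\subsubsection{The case $D\le n^{1/4}$}
The primes up to $5\log n$ have product $n^{5+o(1)}$. So one of them, say $p$, does not divide $(n-1)n(n+1)(n+2)$. Then $p\ge5$ and $r:=r_p(n)\ge2$, so $1\le d_r\le25\log^2n$. Fix a block $B$, and let $K$ be the field generated by the power sums $s_1(B),\dots,s_{d_r}(B)$. Its degree is at most $D$.

The span of the monomials of degree at most $j$ in these generators grows strictly with $j$ until it is all of $K$. So $K$ has a basis of monomials of degree less than $D$. These are algebraic integers whose conjugates have modulus at most $(dM^{3d_r})^D$. By Hadamard's inequality,
\[
\rd(K)\le D(dM^{3d_r})^{2D}=\exp\big(\mathcal O(n^{1/4}\log^3n)\big).
\]
By Theorem~\ref{thm:irreducible}, $\operatorname{Gal}(\overline\Q/K)$ permutes the blocks transitively. Hence all blocks have the same power sums $s_1,\dots,s_{d_r}$.

Now take a zero $w_0$ that is a unit at $\pp$. By Lemma~\ref{lem:modp}(i), there is a polynomial $f\in\Fb[w]$ of degree $d_r$ with $f(0)=0$ and $f(\bar w_0)\ne0$ that vanishes at the residues of all other zeros. The sum of $f$ over a block is nonzero for the block of $w_0$ and zero for the others. This contradicts the equality of the power sums.

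\subsubsection{The case $b\le n^{1/4}$}
Let $n<p<2n$ and $r=p-n-1$. A block containing a unit is stable under inertia. It is too small to contain an orbit of length at least $n/3$, so it consists of units. Hence $b\mid d_r$.

Restrict $p$ to a nonzero residue class modulo $3$ for which $r\not\equiv1\pmod3$. There are $(\frac12+o(1))n/\log n$ such primes, and for them $d_r=\frac16r(r+1)$. Let $q$ be a prime factor of $b$, so that $6q\mid r(r+1)$. This confines $p$ to one of the two odd classes modulo $4$ if $q=2$, to one class modulo $9$ if $q=3$, and to two classes modulo $q$ if $q\ge5$. For $q\le11$, this contradicts the prime number theorem for arithmetic progressions. For $13\le q\le n^{1/4}$, the Brun--Titchmarsh inequality \cite{MV} bounds the number of primes of $(n,2n)$ in two classes modulo $q$ by
\[
\frac{4n}{(q-1)\log(n/q)}\le\frac49\cdot\frac n{\log n},
\]
which is again a contradiction.

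\subsubsection{The case $D,b>n^{1/4}$}
Let $p\in\mathcal P$, with $3p=n+1+r$. Let $D_0$ and $b_0$ be the least nonnegative residues of $D$ and $b$ modulo $p$. The group $G_p$ of \eqref{eq:wild} stabilizes at least $D_0$ blocks, and fixes at least $b_0$ points in each of them. So $D_0b_0\le d_r$. Since $Db=d=d_r+\frac12p(n-r)$, we get
\[
Db-D_0b_0=p\big(\tfrac12(n-r)+j\big)\qquad\text{for an integer }0\le j\le d_r/p\le n^{1/5}.
\]

If $D<p$, this says that $D$ divides $\frac12(n-r)+j$. If $b<p$, it says the same of $b$. Otherwise $p\le D,b<2p$, because $d<2p^2$. Then $D+b-p=\frac12(n-r)+j$, which determines $r$ from $j$. So each $j$ allows $\mathcal O(n^{3/5-1/4})$ values of $r$, and $|\mathcal P|=\mathcal O(n^{11/20})$. This contradicts the lower bound for $|\mathcal P|$.

Therefore $G$ is primitive.

\subsection{Identification of the group}
By a theorem of Mar\'oti \cite[Theorem 1.1]{Maroti}, a primitive group $G$ of degree $d>24$ satisfies one of the following:
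\begin{itemize}
\item $|G|<d^{1+\log_2d}$;
\item $A_m^l\le G\le S_m\wr S_l$, acting on $l$-tuples of $k$-element subsets of $\{1,\dots,m\}$, with $1\le k\le m/2$ and $d=\binom mk^l$.
\end{itemize}
The first is impossible, because every $p\in\mathcal P$ divides $|G|$. Consider the second, and fix $p\in\mathcal P$, so that $p\sim n/3$.

If $kl\ge3$, then $m=\mathcal O(n^{2/3})$ and $l=\mathcal O(\log n)$. So $p\nmid|G|$, a contradiction. If $kl=2$, then $m\sim n/\sqrt3$ or $m\sim n/\sqrt6$, and in both cases $p<m<2p$. The group $G_p$ lies in $S_m^l$ and fixes at least $m-p\ge n/15$ letters in each coordinate. So it has at least a constant multiple of $n^2$ fixed points, contrary to \eqref{eq:wild}. Hence $k=l=1$, and $G$ contains $A_d$.

Finally, choose a prime $p\in(n,2n)$ with $p\equiv2n-1\pmod4$. By \eqref{eq:Roberts}, $v(\disc T_n)=p\big(\frac12(2n+1-p)\big)^2$ is odd. Since
\[
|\disc T_n|=3^{3d}\,|t_n(0)|^{2+2\epsilon_n}\,|\disc t_n|^3,
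\]
the discriminant of $t_n$ is not a square, and $G\neq A_d$. This proves our second result.
\begin{theorem}
For all sufficiently large $n$, the Galois group of $t_n$ over $\Q$ is the symmetric group of degree $d_n=\lfloor n(n+1)/6\rfloor$. Equivalently, every permutation of the cubes of the nonzero zeros of $Q_n$ is induced by an automorphism of $\overline\Q$.
\label{thm:galois}
\end{theorem}

\end{document}
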